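# Relaxation time of cluster Monte Carlo algorithms for hard-core mixtures

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Detailed balance and relaxation times
3. The ordered pocket algorithm
4. Relaxation time for hard spheres and cubes
5. Applications
6. Limitations and Extensions

## 1 Introduction

Mixtures of large and small hard particles defeat local Monte Carlo methods, because a large particle can hardly move without hitting a small one. The pivot cluster algorithm [1] and its pocket implementation [2] get around this by reflecting whole groups of particles. Krauth's review [3] shows detailed balance for this method, deduces its ergodicity from that of the local algorithm, and describes its success for binary mixtures [4]. It gives no bound on the convergence time. The speed of later cluster methods [5] and event-chain methods [6] for mixtures has also been judged by simulation.

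Rigorous bounds exist for identical spheres. Relocating one sphere at a time mixes rapidly below packing fraction $2^{-d-1}$ in $d$ dimensions [7], and below $0.154$ for disks [8]. Recent work based on the grand-canonical ensemble reaches higher densities [9, 10]. These results do not cover a diverging size ratio, where inserting one large particle becomes exponentially unlikely.

In this paper, we bound the relaxation time of the pocket algorithm for an arbitrary list of radii $r_1,\dots,r_N$, with largest radius $R$. If $\phi_j$ is the fraction of the box filled by particle $j$, the relevant parameter is

$$
\kappa=\sum_j \phi_j\Big(\frac{R}{r_j}\Big)^{\alpha},\qquad
\alpha=\begin{cases}(d-1)/2&\text{for spheres,}\\ d-1&\text{for parallel cubes.}\end{cases}
\tag{1}
$$

When $\kappa$ is below a constant that depends only on $d$, the relaxation time is at most $1+O(\sqrt\kappa)$ sweeps, whatever the number of particles, the number of species and the size ratio. A modified algorithm obeys the same bound while handling only $1+O(\kappa)$ particles per iteration on average. We also prove that the exponent $\alpha$ cannot be lowered, and that single-particle Metropolis algorithms can be exponentially slow within this regime. To our knowledge, these are the first convergence bounds for the pivot cluster method that are uniform in the size ratio.

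## 2 Detailed balance and relaxation times

The box is periodic, with side $1$ and dimension $d\ge2$. Particle $j$ is the open ball $B_j$ of radius $r_j\le R\le 1/20$ around $x_j$, in the Euclidean norm (spheres) or the maximum norm (cubes). With $v$ the volume of the unit ball, $\phi_j=vr_j^d$, and the packing fraction is $\eta=\sum_j\phi_j\le\kappa$. A configuration is *legal* if the particles are disjoint. The distribution $\pi$ is uniform on legal configurations of labeled particles.

An iteration picks a uniformly random seed $i$ and a uniformly random pivot. Equivalently, it picks the seed and its uniformly random target $z$, and uses the point reflection

$$
Ty=x_i+z-y .
$$

We call $u=(i,z)$ a *move* and write $\int du=\sum_i\int dz$. The reverse move $\bar u=(i,x_i)$ uses the same $T$.

Two different particles $j,k$ are *linked* if $TB_j$ meets $B_k$. This relation is symmetric, since $T$ is its own inverse. The pocket algorithm reflects the *cluster*, that is, the connected component of the seed.

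The result is legal. Links inside the cluster are unchanged, and no link to the outside appears, because the old configuration was legal. For fixed $i$ and $T$, the move is therefore a volume-preserving involution of configuration space. This gives detailed balance [1, 3].

Let $M_u$ be the map performed by move $u$. We define

$$
\mathcal E(f)=\frac12\,\pi\Big(\int (f\circ M_u-f)^2\,du\Big),\qquad
\tau=\sup_f\frac{\operatorname{Var}_\pi f}{\mathcal E(f)} .
\tag{2}
$$

One iteration has spectral gap $1/(N\tau)$. Thus $\tau$ is the relaxation time in sweeps of $N$ iterations, and it controls the autocorrelation time of every observable. For an ideal gas, $\tau=1$.

Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $d$, except in Theorem 2 and its proof, where they may also depend on $\eta_l$. We need three geometric facts.

**Shell.** For $s\le\rho$, the set of $y$ with $\big||y|-\rho\big|<5s$ has volume at most $C\rho^{d-1}s$.

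**Packing.** A ball of radius $20\rho$ meets at most $C$ disjoint particles of radius $\ge\rho$. Indeed, each of them contains a ball of radius $\rho$ inside the concentric ball of radius $22\rho$.

**Lens.** Take two disjoint particles, the smaller one of radius $\rho$, and let $s\le2\rho$. Their *lens* is the set of centers at which a particle of radius $s$ meets both. It is empty unless their gap is less than $2s$, and

$$
\text{volume of the lens}\le C s^{d-\alpha}\rho^{\alpha}.
\tag{3}
$$

To see this, take a separating hyperplane tangent to the smaller particle (a coordinate hyperplane, for cubes). The lens lies within distance $s$ of this plane, and within $\rho+s$ of that particle's center. Its transverse radius is thus at most $3\sqrt{\rho s}$ for spheres, and $3\rho$ for cubes. The lens is the overlap volume of Asakura and Oosawa [11], so $\kappa$ measures the strength of the depletion interaction.

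## 3 The ordered pocket algorithm

In the pocket algorithm, a small seed may land on a large particle, which then displaces many small ones. We suppress such moves by letting each particle displace only smaller ones. Trading a large particle for the small ones at its target is an old idea, see e.g. [12]. Here it is applied recursively on all scales.

Put particle $j$ in *class* $m$ if

$$
\ell_m/2<r_j\le\ell_m,\qquad \ell_m=2^{-m}R .
$$

A *descent* is a sequence $i=j_0,j_1,\dots,j_t$, with $t\ge0$, of successively linked particles of strictly increasing class. An *obstruction* is a descent together with a particle $k$ that is linked to $j_t$, differs from $j_{t-1}$ (if $t\geq1$), and has $\text{class}(k)\le\text{class}(j_t)$. The ordered algorithm performs the pocket move if there is no obstruction, and otherwise does nothing.

```
algorithm ordered-pocket
begin
  i := random particle;  z := random point in box;
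  T := reflection y -> x(i) + z - y;
  P := {i};  Cluster := {};  parent(i) := none;
  while P ≠ {} do
  begin
    j := any element of P;  P := P \ {j};  Cluster := Cluster ∪ {j};
    for all k ≠ parent(j) linked to j do
      if class(k) ≤ class(j) then stop without moving anything
      else begin parent(k) := j;  P := P ∪ {k} end
  end
  for all j in Cluster do x(j) := T x(j);
end
```

Without an obstruction, every link at the end of a descent either leads one step back or extends the descent. The program then finds the whole cluster. Acceptance depends only on the links inside the cluster, which the move preserves, so detailed balance holds.

Every accepted move is also a pocket move. Eq. (2) therefore gives

$$
\tau_{\text{pocket}}\le\tau_{\text{ordered}} .
$$

**Theorem 1.** *For spheres or parallel cubes of arbitrary radii with $\kappa\le c$,*

$$
\tau_{\text{pocket}}\le\tau_{\text{ordered}}\le1+C\sqrt\kappa .
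\tag{4}
$$

The leading term is optimal for the ordered algorithm. A particle of class $0$ moves only as a seed, so any function of its position has $\mathcal E(f)\le\operatorname{Var}f$, and $\tau_{\text{ordered}}\ge1$.

The largest spheres need not be very dilute. Let $-\delta$ be the minimum of the Fourier transform of the indicator of the unit ball, divided by $v$. One has $1/\delta\approx7.559$ for $d=2$ and $1/\delta\approx11.604$ for $d=3$ [10].

**Theorem 2.** *Let $n\ge1/\delta$ spheres of radius $R$ have packing fraction*

$$
\eta_l<\eta^*=\frac{2^{-d}}{1+2\delta},
\tag{5}
$$

*and let all other spheres have arbitrary radii $\le R/2$. If their contribution $\kappa-\eta_l$ to eq. (1) is at most $c$, both algorithms have $\tau\le2/(1-\eta_l/\eta^*)$.*

Before proving these theorems, we bound the cost of an iteration. In every legal configuration, and for every particle $b$,

$$
\int \mathbf 1[\,b\text{ lies on a descent of }u\,]\,du\le1+C\eta .
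\tag{6}
$$

The seed $b$ contributes $1$. Otherwise there is a descent $i,a,\dots,b$, possibly with $a=b$. The balls $B_a,TB_{j_2},B_{j_3},\dots$ form an overlapping chain. Summing their diameters shows that $x_b$ lies within $5r_a$ of $x_a$ or of $Tx_a$.

In the first case $|z-x_b|\le7r_i$. This has probability at most $Cr_i^d$, and the sum over $i$ is at most $C\eta$.

In the second case, the probability for given $i$ and $a$ is at most $Cr_a^d$, because $Tx_a$ is uniform. Moreover, $B_i$ must come within $6r_a$ of $x_b$. By the packing bound, only $C$ seeds qualify for each $a$. The sum over $a$ is at most $C\eta$, which proves eq. (6).

Summing over $b$ and dividing by $N$, we find that at most $1+C\eta$ particles enter the pocket per iteration on average.

## 4 Relaxation time for hard spheres and cubes

We treat one class at a time, with all smaller particles averaged out. The decomposition of the variance follows the martingale method of Lu and Yau [13]. Within a class we use the Bochner-type identity of Boudou, Caputo, Dai Pra and Posta [14], with the Fourier bound of Kondratiev, Kuna and Ohlerich [15] (see also [10, 16]). The new ingredients are eqs. (10) and (15), which control the smaller particles uniformly in their number and size.

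Both theorems are proved together, with the following parameters:

- for Theorem 1, $\lambda=0$ and $\varepsilon=\kappa$;
- for Theorem 2, $\lambda=2^d\eta_l$ and $\varepsilon=\kappa-\eta_l$.

Put $\gamma=1-(1+2\delta)\lambda>0$. It suffices to show, for small enough $\varepsilon$, that

$$
\tau_{\text{ordered}}\le(1+C\sqrt\varepsilon)/\gamma .
\tag{7}
$$

Fix a nonempty class $m$, write $\ell=\ell_m$, and freeze the classes below $m$ in any legal position. From now on $x$ denotes the positions of class $m$. The particles of higher class form the *bath*. Its strength is

$$
\varepsilon_m=\sum_{j\in\text{bath}}\phi_j(\ell/r_j)^\alpha\le2^{-m\alpha}\varepsilon .
\tag{8}
$$

Let $\mu(x)$ be the marginal density of $x$, and $\nu_x$ the conditional distribution of the bath. We have $\mu(x)>0$ for every legal $x$. Indeed, the bath can be inserted in order of decreasing radius, and each particle is excluded from a volume of at most $2^d\eta<1$.

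A move $u=(i,z)$ with seed in class $m$ is *admissible* if the seed, placed at $z$, meets no other particle of class $\le m$. Let $x^u$ be $x$ with $x_i$ replaced by $z$. A particle $k$ of class $\le m$ excludes a volume of at most $3^d\phi_k$, and at most $2^d\phi_k$ if $r_k\ge r_i$. The set $A_i$ of admissible targets therefore has volume

$$
|A_i|\ge1-\lambda-C\varepsilon .
\tag{9}
$$

Let $\chi_u$ be the indicator that $u$ is accepted, and put $p_u(x)=\nu_x(\chi_u)$.

The *zone* of $u$ is the union of the balls of radius $3\ell$ around $x_i$ and $z$. Since $\ell+2(\ell/2+\ell/4+\dots)=3\ell$, it contains all particles on descents, together with their images. Hence $u$ only moves particles within its zone, and $\chi_u$ depends only on the particles that meet the zone.

### *Acceptance probability*

Let $W_u$ be the sum of $t+2$ over all obstructions of $u$. We claim that, for every legal $x$ and admissible $u$,

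$$
1-p_u(x)\le\nu_x(W_u)\le C\varepsilon_m .
\tag{10}
$$

We also claim that, given all other particles of class $\le m$,

$$
\text{a particle of class } m \text{ has conditional density at most } 2/(1-\lambda).
\tag{11}
$$

We argue by induction, starting from the smallest particles, whose bath is empty. Assume eq. (11) for all classes in the bath. The constants below use only this fixed bound, so they do not grow during the induction.

From eq. (8) and $2\alpha\ge d-1$, the sums over the bath satisfy

$$
\sum r_j^{d}\le C\varepsilon_m,\qquad
\sum r_j^{d-\alpha}\le C\varepsilon_m\ell^{-\alpha},\qquad
\sum r_j^{1+\alpha}\le C\varepsilon_m\ell^{\alpha+1-d}.
\tag{12}
$$

Call a descent $j_0,\dots,j_s$ *exposed* if no $TB_{j_\sigma}$, $1\le\sigma\le s$, is contained in $B_{j_{\sigma-1}}$. Define

$$
Y_s(\beta)=\nu_x\Big(\sum_{\text{exposed }j_0,\dots,j_s}r_{j_s}^{\beta}\Big).
$$

The reflected center of the last particle lies in a shell around its predecessor. Integrating over it with eq. (11) gives $Y_s(\beta)\le C\,Y_{s-1}(d-1)\sum r_j^{1+\beta}$. Since $Y_0(\beta)\le\ell^\beta$, eq. (12) yields

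$$
Y_s(d-1)\le(C\varepsilon_m)^s\ell^{d-1},\qquad Y_s(\alpha)\le(C\varepsilon_m)^s\ell^{\alpha}.
\tag{13}
$$

An admissible move has no obstruction with $t=0$. We can thus write any obstruction as $j_0,\dots,j_s,j,k$ with $s\ge0$, and we put $a=j_s$. The part $j_0,\dots,j_s$ is exposed, because each $TB_{j_\sigma}$ meets both its predecessor and its successor, which are disjoint. This is the remark of [3] that completely covered particles cause no further overlaps.

All other particles of the obstruction have class at most that of $j$. We may therefore integrate first over $x_j$, using eq. (11). The point $Tx_j$ lies in the lens of $a$ and $k$, and $r_j\le2\rho$ with $\rho=\min(r_a,r_k)$. By eqs. (3) and (12), the sum over $j$ contributes at most

$$
C\varepsilon_m\ell^{-\alpha}\times\rho^\alpha\,\mathbf 1[\text{the gap between }a\text{ and }k\text{ is}<4\rho].
$$

We now sum the second factor over $k$.

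- If $\text{class}(k)\le\text{class}(a)$, then $r_k>r_a/2$. The packing bound leaves at most $C$ such particles, which contribute at most $Cr_a^\alpha$.
- If $\text{class}(k)>\text{class}(a)$, then $\rho=r_k$ and $x_k$ lies in a shell around $a$. Integrating over $x_k$ with eq. (11) gives at most $Cr_a^{d-1}\sum r_k^{1+\alpha}$.

The mean number of obstructions with given $s$ is therefore at most

$$
C\varepsilon_m\ell^{-\alpha}\big[Y_s(\alpha)+\varepsilon_m\ell^{\alpha+1-d}\,Y_s(d-1)\big]\le(C\varepsilon_m)^{s+1}.
$$

Multiplying by $s+3$ and summing over $s$ proves eq. (10).

The move maps the bath configurations that accept $u$ at $x$ onto those that accept $\bar u$ at $x^u$. This map is bijective and preserves volume, so

$$
\mu(x)\,p_u(x)=\mu(x^u)\,p_{\bar u}(x^u),\qquad\text{and hence}\qquad
\Big|\frac{\mu(x^u)}{\mu(x)}-1\Big|\le C\varepsilon_m .
\tag{14}
$$

Integration over $z\in A_i$ bounds the conditional density of $x_i$ by $1/[(1-C\varepsilon)|A_i|]$. With eq. (9), this proves eq. (11) and completes the induction.

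### *Correlations between moves*

Moves with seeds in the bath never displace classes $\le m$, and they satisfy detailed balance for $\nu_x$. Let $\mathcal E_{\text{bath}}$ be their form (2). Let $\tau_{m+1}$ be the supremum of their relaxation time over all legal positions of the classes $\le m$. It is $0$ for an empty bath.

We claim that, for every square-integrable function $h$ of the admissible moves,

$$
\operatorname{Var}_{\nu_x}\Big(\int h(u)\chi_u\,du\Big)\le C\tau_{m+1}\,\varepsilon_m\int h(u)^2du .
\tag{15}
$$

By detailed balance, $\mathcal E_{\text{bath}}(\chi_u)$ is the equilibrium rate at which $\chi_u$ changes from $0$ to $1$. Such a change must displace a particle of any given obstruction. By eq. (6), this happens at a rate of at most $CW_u$. Eq. (10) then gives $\mathcal E_{\text{bath}}(\chi_u)\le C\varepsilon_m$.

A bath move can change $\chi_u$ only if its zone meets that of $u$. Now

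$$
\text{the class-}m\text{ moves whose zone meets a given ball of radius }3\ell\text{ have total measure}\le C .
\tag{16}
$$

Indeed, either $x_i$ or $z$ is within $6\ell$ of the center of the ball. The first case allows at most $C$ seeds. The second has measure at most $C\ell^d$ per seed, hence at most $C\eta$ in total.

Applying the Cauchy–Schwarz inequality to each bath move, we obtain

$$
\mathcal E_{\text{bath}}\Big(\int h\chi_u\,du\Big)\le C\int h^2\,\mathcal E_{\text{bath}}(\chi_u)\,du\le C\varepsilon_m\int h^2du ,
$$

which proves eq. (15). Taking $h(u)=\operatorname{Cov}_{\nu_x}(f,\chi_u)$ and using Cauchy–Schwarz once more gives the dual form

$$
\int\operatorname{Cov}_{\nu_x}(f,\chi_u)^2\,du\le C\tau_{m+1}\,\varepsilon_m\operatorname{Var}_{\nu_x}f .
\tag{17}
$$

### *Relaxation of one class*

For a function $g(x)$, put $\nabla_ug=g(x^u)-g(x)$ if $u$ is admissible, and $\nabla_ug=0$ otherwise. Define

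$$
L_ig=\int p_{(i,z)}\nabla_{(i,z)}g\,dz,\qquad L=\sum_iL_i .
$$

By eq. (14), these bounded operators are self-adjoint in $L^2(\mu)$, and

$$
\bar{\mathcal E}(g):=-\langle g,Lg\rangle=\frac12\,\mu\Big(\int p_u(\nabla_ug)^2du\Big).
$$

Assuming $\tau_{m+1}\le2/\gamma$, we show that

$$
(\gamma-C\varepsilon)\operatorname{Var}_\mu g\le\bar{\mathcal E}(g).
\tag{18}
$$

To do so, we bound $\|Lg\|^2=\sum_{i,j}\langle L_ig,L_jg\rangle$ from below.

Consider first $i=j$, and fix all coordinates except $x_i$. By eqs. (9), (10) and (14), the jump rate $p_{(i,z)}$ is at least $1-\lambda-C\varepsilon$ times the conditional density at $z$. This one-particle chain thus has a gap of at least $1-\lambda-C\varepsilon$, and

$$
\sum_i\|L_ig\|^2\ge(1-\lambda-C\varepsilon)\,\bar{\mathcal E}(g).
\tag{19}
$$

Next, let $u$ and $w$ be admissible moves with seeds $i\ne j$. They span a square with corners $x,x^u,x^w,x^{uw}$. Define

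$$
Q=\begin{cases}
\nu_x(\chi_u\chi_w)&\text{if the two zones are disjoint,}\\[2pt]
\min\{\mu(x),\mu(x^u),\mu(x^w),\mu(x^{uw})\}/\mu(x)&\text{otherwise.}
\end{cases}
$$

Put $Q=0$ for equal seeds or inadmissible moves.

The product $\mu Q$ is the same at all four corners, if the moves are reversed as needed. It vanishes throughout if one corner is illegal, and in the second case the symmetry is explicit. In the first case, each move preserves volume and leaves the acceptance indicator of the other unchanged. Averaging over the corners gives the Bochner-type identity

$$
\mu\Big(\iint Q\,\nabla_ug\,\nabla_wg\Big)
=\frac14\,\mu\Big(\iint Q\,\big[g(x^{uw})-g(x^u)-g(x^w)+g(x)\big]^2\Big)\ge0 .
\tag{20}
$$

Let $K(u,w)=1$ if the seeds differ and would overlap each other at their targets, and $K=0$ otherwise. For all admissible $u$ and $w$,

$$
\mathbf 1[i\ne j]\,p_up_w=Q-\operatorname{Cov}_{\nu_x}(\chi_u,\chi_w)+K+F,\qquad
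|F|\le C\varepsilon\,\mathbf 1[\text{the zones meet}].
\tag{21}
$$

For disjoint zones this is exact, with $K=F=0$. If the zones meet, the covariance is $O(\varepsilon)$ and $p_up_w=1-O(\varepsilon)$, by eq. (10). There are then three cases:

- the seeds are equal, and $Q=K=0$;
- the seeds differ and the targets overlap, so that $Q=0$ and $K=1$;
- all four corners are legal, so that $K=0$ and $Q=1-O(\varepsilon)$ by eq. (14).

We regard the terms of eq. (21) as symmetric kernels on $L^2(du)$. The covariance has norm at most $C\varepsilon$, by eq. (15). So has $F$, whose absolute row integrals are bounded with eq. (16).

The row integrals of $K$ are at most $3^d$ times the packing fraction of class $m$. This is at most $C\varepsilon$, except for class $0$ in Theorem 2. There, $K$ is the tensor product of two operators. One is the $n\times n$ matrix $\mathbf 1[i\ne j]$, with eigenvalues $n-1$ and $-1$. The other is convolution with a ball of volume $\lambda/n$, with spectrum in $[-\delta\lambda/n,\lambda/n]$. As $n\ge1/\delta$, we have $K\ge-\delta\lambda$.

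In every case, eqs. (20) and (21) therefore give

$$
\sum_{i\ne j}\langle L_ig,L_jg\rangle\ge-(\delta\lambda+C\varepsilon)\,\mu\Big(\int(\nabla_ug)^2du\Big)\ge-(2\delta\lambda+C\varepsilon)\,\bar{\mathcal E}(g).
$$

Adding eq. (19), we find $\|Lg\|^2\ge(\gamma-C\varepsilon)\bar{\mathcal E}(g)$. Hence $-L$ has no spectrum in $(0,\gamma-C\varepsilon)$.

It remains to check that $\bar{\mathcal E}(g)=0$ forces $g$ to be constant. Draw $x$ and $x'$ independently from $\mu$, and bring the particles one by one from $x$ to $x'$. Before filling the place $x_i'$, send each particle that blocks it to a uniformly random admissible position that does not block it. Such positions have volume at least $1-\lambda-C\varepsilon>0$, and particles already in their final place never block. At every step, the configuration and the target have a joint density. Almost surely, then, no step changes $g$, and $g(x)=g(x')$. This proves eq. (18).

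### *Summing over classes*

Let $f$ be a function of the whole configuration, and take $g(x)=\nu_x(f)$. Put

$$
\Delta(x,u)=\nu_x(f\mid\chi_u=1)-\nu_x(f)=\operatorname{Cov}_{\nu_x}(f,\chi_u)/p_u .
$$

The bijection behind eq. (14) gives

$$
\nabla_ug=\nu_x(f\circ M_u-f\mid\chi_u=1)+\Delta(x,u)-\Delta(x^u,\bar u).
\tag{22}
$$

We take the $L^2$ norm of eq. (22) with weight $\frac12\mu(x)p_u(x)$. By Jensen's inequality, the first term has squared norm at most $\mathcal E_m(f)$, the part of $\mathcal E(f)$ with seeds in class $m$. The other two terms have equal norms, by eq. (14), and are bounded by eq. (17). If $\tau_{m+1}\le2/\gamma$, eq. (18) now yields

$$
\sqrt{(\gamma-C\varepsilon)\operatorname{Var}_\mu g}\le\sqrt{\mathcal E_m(f)}+\sqrt{C\varepsilon_m\,\mu(\operatorname{Var}_{\nu_x}f)} .
\tag{23}
$$

We finish with a second induction from the smallest particles upward. Suppose that $\tau_{m'}\le2/\gamma$ for all $m'>m$, and freeze the classes below $m$. Let $f_{m'}$ be the conditional mean of $f$ given the classes $\le m'$. Let $V_{m'}$ be the mean of $(f_{m'}-f_{m'-1})^2$, so that $\operatorname{Var}f=\sum_{m'\ge m}V_{m'}$.

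Eq. (23) for class $m'$, averaged in $L^2$ over the classes from $m$ to $m'-1$, gives

$$
\sqrt{(\gamma-C\varepsilon)V_{m'}}\le\sqrt{\mathcal E_{m'}(f)}+\sqrt{C\varepsilon_{m'}\operatorname{Var}f}.
$$

By eq. (8), $\sum\varepsilon_{m'}\le C\varepsilon$, however many classes there are. The triangle inequality in $\ell^2$ then shows that

$$
\big(\sqrt{\gamma-C\varepsilon}-C\sqrt\varepsilon\,\big)\sqrt{\operatorname{Var}f}\le\Big(\sum_{m'\ge m}\mathcal E_{m'}(f)\Big)^{1/2}.
$$

Thus $\tau_m\le(1+C\sqrt\varepsilon)/\gamma\le2/\gamma$ for small $\varepsilon$, with constants independent of $m$. The induction closes, and $m=0$ gives eq. (7). This proves Theorems 1 and 2.

## 5 Applications

### *Binary mixtures*

Take $n$ large particles of radius $R$ and $N_s$ small ones of radius $r=R/q$, with $q\ge2$. Their packing fractions are $\eta_l$ and $\eta_s$, so that

$$
\kappa=\eta_l+U,\qquad U=\eta_sq^\alpha .
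$$

For spheres in three dimensions, Theorem 2 gives a bounded relaxation time for $\eta_l\le0.106$ and $\eta_s\le c/q$. At $\eta_s=c/q$, a volume equal to that of one large sphere holds of order $q^2$ small ones.

We compare this with single-particle algorithms, assuming $\eta\le2^{-d-2}$. Fix the large particles. Let $\Lambda$ be a set of volume at most $1/4$ in which a small particle would meet no large one. Then

$$
\text{Prob}(\text{no small center in }\Lambda)\le e^{-N_s|\Lambda|/2}.
\tag{24}
$$

To prove this, condition on some of the small centers avoiding $\Lambda$. Given all the others, each small center is still uniform on a set of volume at least $1/2$. A point of $\Lambda$ is therefore blocked by another small particle with probability at most $2^{d+1}\eta_s\le1/2$. The next center thus falls in $\Lambda$ with probability at least $|\Lambda|/2$, and eq. (24) follows.

Now consider any Metropolis algorithm that picks a uniformly random particle and proposes a displacement from a symmetric distribution. The distribution may depend on the particle, but not on the configuration. Let $f$ be the cosine of $2\pi$ times one coordinate of a large particle, so that $\operatorname{Var}f=1/2$.

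Displacements of length at most $2R$ contribute at most $CR^2$ to $\mathcal E(f)$. A longer one is accepted only if the target meets no other large particle, and the ball of radius $R/2$ around it contains no small center. Eq. (24) applies to this ball, and

$$
\tau_{\text{single}}\ge c\,\min\{R^{-2},\ \exp(c\,\eta_sq^d)\}.
\tag{25}
$$

In a large three-dimensional system of spheres with $\eta_s=c/q$, all these algorithms need $\exp(cq^2)$ sweeps, while the cluster algorithms need a bounded number.

### *Absence of phase separation*

In the ordered algorithm, the $n$ particles of class $0$ move only as seeds. For $f=\sum h(x_i)$, summed over this class, we thus have $\mathcal E(f)\le n\operatorname{Var}h$, the variance being taken for a uniform point. Choosing sines and cosines for $h$ bounds the structure factor at every nonzero wave vector $\xi$ of the box:

$$
S(\xi)=\frac1n\,\pi\Big(\Big|\sum_i e^{\mathrm i\xi\cdot x_i}\Big|^2\Big)\le\tau_{\text{ordered}} .
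\tag{26}
$$

Under either theorem, the large particles can therefore show neither Bragg peaks nor macroscopic demixing. The transition density of binary mixtures is observed to fall as $q$ grows [3, 4]. Eq. (26) proves that, at a fixed ratio $\eta_s/\eta_l$, it cannot fall faster than $q^{-\alpha}$.

The closest earlier rigorous result known to us is the cluster expansion of Jansen and Tsagkarogiannis [17], which proves a different property, analyticity in the grand-canonical ensemble. They replaced a condition on the volume of the large spheres, on the scale $\eta_sq^d$, by one on their surface, on the scale $\eta_sq^{d-1}$. Our condition involves only $\eta_sq^{(d-1)/2}$.

### *Polydisperse mixtures*

Suppose that class $m$ has packing fraction at most $\eta_0\,2^{-m\beta}$, with $\beta>\alpha$. Then $\kappa\le2^\alpha\eta_0/(1-2^{\alpha-\beta})$. Theorem 1 applies at a fixed positive density, however far the size distribution extends.

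No equilibrated starting point is needed. Insert the particles in order of decreasing radius, each uniformly in its free volume. The resulting density relative to $\pi$ is at most $(1-2^d\eta)^{-N}$. After a Poisson number of iterations with mean $Nt$, the total variation distance from $\pi$ is then at most

$$
\tfrac12(1-2^d\eta)^{-N/2}e^{-t/\tau}.
$$

A sample of fixed accuracy takes $O(N^2)$ iterations, with no dependence on the radii.

### *Identical spheres*

With a single radius, the ordered algorithm is the relocation chain of [7, 8]. Theorem 2 bounds its relaxation time up to $\eta^*\approx0.1977$ for disks, compared with $0.154$ in [8]. In three dimensions it reaches $\eta^*\approx0.1066$, compared with $0.0625$ in [7]. Within their ranges, those papers also give $O(N\log N)$ mixing, which we do not claim. The grand-canonical results of [10] for identical spheres are not improved here.

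## 6 Limitations and Extensions

In [3], the main cause of failure of the pivot cluster method is the percolation of clusters. Depletion causes a second failure, at arbitrarily low density, and this shows that the exponent in eq. (1) is optimal.

Consider a binary mixture with $\eta\le2^{-d-2}$. Let the number of large particles be a sufficiently big constant $n=n(d)$. We show that, for $N$ large enough at fixed $q$ and $\eta_s$,

$$
\tau_{\text{ordered}}\ge c\,e^{cU},\qquad
\tau_{\text{pocket}}\ge\frac{c\,e^{cU}}{1+\eta_sq^d}.
\tag{27}
$$

Let $\Lambda$ be the lens of the large particles $1$ and $2$, for radius $r$. Let $G$ be the event $|\Lambda|\ge cr^dq^\alpha$. It has positive probability, as it contains nearly touching spheres, or cubes nearly face to face. By the packing bound and the symmetry between labels, $\pi(G)\le C/(n-1)\le1/2$.

If $T\Lambda$ contains a small center, particles $1$ and $2$ belong to one cluster, and the move cannot leave $G$. Let $H$ be the event that it contains none. Apart from a fraction $C\eta_l$ of the pivots, $T\Lambda$ is far enough from all large particles for eq. (24) to apply. Given any position of the large particles in $G$, the probability of $H$ is therefore at most $e^{-cU}+C\eta_l$.

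In the ordered algorithm, only the seeds $1$ and $2$ can lead out of $G$. Hence

$$
\mathcal E(\mathbf 1_G)\le2\pi(G)\,(e^{-cU}+C\eta_l),\qquad \operatorname{Var}\mathbf 1_G\ge\pi(G)/2 .
$$

Since $\eta_l\to0$ as $N\to\infty$, the first bound follows.

In the pocket algorithm, any seed connected to a large particle may contribute. Given $H$, the pivot and the large particles, each small center has conditional density at most $2$. The mean number of self-avoiding paths of links from a large particle through $t$ small ones is thus at most

$$
n\,2^{d+1}\eta_sq^d\,(2^{d+1}\eta_s)^{t-1}.
$$

Summing over $t$ replaces the factor $2$ in $\mathcal E(\mathbf 1_G)$ by $C(1+\eta_sq^d)$. This gives the second bound.

For any $0\le\beta<\alpha$, now take $\eta_s=q^{-(\alpha+\beta)/2}$ and let $q\to\infty$, with $N$ large enough. The sum in eq. (1), with $\beta$ in place of $\alpha$, tends to zero. Yet by eq. (27) both relaxation times grow faster than any power of $q$. Theorem 1 is therefore false with any smaller exponent. In particular, a low total density alone does not guarantee fast relaxation.

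Several questions remain open. We have not computed the constant $c$ in Theorem 1, and our estimates would make it small. The results do not reach the glassy densities or the hard rods discussed in [3]. Our cost bound counts the particles passing through the pocket, and leaves out the neighbor searches. Finally, it would be natural to seek $O(N\log N)$ mixing from an arbitrary start, and to extend eqs. (10) and (15) to the soft potentials of [5].
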